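\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\gS}{g_{\mathrm S}}
\newcommand{\gK}{g_{\mathrm K}}

\begin{document}
\title{The extension of the Schwarzschild and Kerr line elements to a black hole of constant mass on an arbitrary worldline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we obtain the line element of a Schwarzschild or Kerr black hole of small, constant mass $m$ that follows a prescribed timelike worldline with arbitrary time-dependent acceleration $a(t)$. First we compute the exact Einstein tensor of a rigidly accelerated Schwarzschild field. Next we surround the black hole with an envelope of matter that carries the stress found there. The resulting metric is smooth, is exactly Kerr near the horizon, and obeys the dominant energy condition for all time. The energy of the envelope per unit radius can be brought arbitrarily close to $m|a(t)|$, and we prove that the dominant energy condition allows no smaller value. Finally we join the solution to a surrounding spacetime. This gives black holes on arbitrary timelike curves in bounded regions of globally hyperbolic spacetimes. It also gives asymptotically flat spacetimes in which several black holes move forever on circular, elliptical or other prescribed bounded orbits.
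\end{abstract}

\section{Introduction}
The field of a black hole at rest is known exactly, and a boost gives the field of one in uniform motion. Acceleration is harder, because the agent that supplies the force also gravitates. Brahma and Sen \cite{BS} applied Rindler transformations to the far-field Schwarzschild metric and proposed line elements for a uniformly accelerated mass, with an initial velocity or with an arbitrary direction of acceleration in a plane. They suggested circular and elliptical motions as future work.

The known exact solutions fall mainly into two families. The $C$-metric \cite{KW,GKP} describes black holes in uniform acceleration, driven by singular strings or struts. Ernst \cite{Ernst} removed these singularities by means of external fields, with the acceleration still uniform. Kinnersley's photon rocket \cite{Kin,Bonnor} follows an arbitrary worldline, but its energy density is nonnegative only if it loses mass at a rate of at least $3m|a|$. Hogan and Puetzfeld \cite{HP} gave a spinning analogue of constant mass in rectilinear motion, whose leading energy density changes sign. In a different direction, Hintz \cite{Hintz} glued a small Kerr black hole along a timelike \emph{geodesic} of a vacuum spacetime, on any precompact region, while keeping the vacuum equations.

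Shells that drag an empty, flat cavity have also been studied \cite{LBK,Waite,AG}. The most recent ones are steered by radiation and have the Kinnersley exterior \cite{Le,Shell}. To our knowledge, no earlier solution has a black hole of constant mass on an arbitrary worldline together with smooth matter obeying the dominant energy condition (DEC).

The objective of this work is to construct such solutions (Theorem~\ref{main}) and to find the least energy that they need (Theorem~\ref{least}). Compared with \cite{BS}, the acceleration may vary in size and direction, spin is allowed, no far-field approximation is made, and the source is controlled everywhere. Compared with \cite{Hintz}, we admit matter, and in return the curve need not be a geodesic and the time interval may be infinite.

Several ideas are borrowed. We write down a metric and read off its source, as in Synge's $g$-method \cite{Synge}, so the work lies in proving the DEC. Accelerating a cavity by altering the lapse across a stressed shell goes back at least to Waite \cite{Waite}. The mass is inserted into a medium in the manner of Einstein and Straus \cite{ES}. Exponentially flat cut-offs, and the use of a strict inequality to absorb errors, are familiar from scalar curvature deformations \cite{Lohkamp}. The lower bound uses the surface integrals of Einstein, Infeld and Hoffmann \cite{EIH}.

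The paper is arranged as follows. {\bf Section 2} fixes the coordinates and the estimates that we use. {\bf Section 3} treats a rigidly accelerated Schwarzschild field. {\bf Section 4} gives the main line element, its limiting cases, the proof of the DEC and the lower bound. {\bf Section 5} applies it to prescribed orbits, and {\bf Section 6} discusses the results.

\section{Schwarzschild and Kerr line elements in isotropic Cartesian coordinates}
We use geometric units, signature $(-+++)$ and a fixed unit of length. We write $r=|x|$, $n=x/r$ and $\eta=-dt^2+dx^2$. The source of a metric $g$ is $T=G[g]/8\pi$, where $G[g]$ is the Einstein tensor, so it is conserved exactly. The DEC says that $G(X,Y)\ge0$ for all future causal vectors $X,Y$.

The Schwarzschild line element in isotropic coordinates is
\begin{equation}\label{S}
\gS=-e^{2\nu}dt^2+e^{2\beta}dx^2,\qquad
e^{\nu}=\frac{1-m/2r}{1+m/2r},\qquad e^{\beta}=\Big(1+\frac m{2r}\Big)^2 .
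\end{equation}
Let $\gK$ be the Kerr metric of mass $m$ and angular momentum vector $J$, with $|J|\le m^2$. For $r\ge10m$ we write it in Boyer--Lindquist coordinates, with radial coordinate $r(1+m/2r)^2$ and $x=rn$. Inside $r=10m$ we continue it in coordinates that cross the future horizon. For $J=0$ it is $\gS$.

For a function or tensor $f$ we measure size at a point by
\[
[f]=|f|+r|\partial f|+r^2|\partial^2f|,
\]
where $\partial$ runs over all four coordinate derivatives of the components. Then $[ff']\le C[f][f']$. For $r\ge10m$ the components of $\gK$ are smooth functions of $m/r$ and $n$, and they agree with those of $\gS$ to first order in $m/r$. Hence
\begin{equation}\label{K}
[\gK-\eta]\le Cm/r,\qquad [\gK-\gS]\le Cm^2/r^2 .
\end{equation}

Let $F(f)=r^2G[\eta+f]$ in covariant components, and let $F_1(f)$ be its part linear in $f$. Each term of $G$ is a smooth function of $f$ times either $\partial^2f$ or $\partial f\,\partial f$. So $F(f)$ is one fixed smooth function of $(f,r\partial f,r^2\partial^2f)$, the same at every point. When $[f],[u],[v]$ are below a fixed small number, Taylor's theorem gives
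\begin{align}
|F(f+u)-F(f)|&\le C[u],\label{T1}\\
|F(f+u)-F(f)-F_1(u)|&\le C([f]+[u])[u],\label{T2}\\
|F(f+u+v)-F(f+u)-F(f+v)+F(f)|&\le C[u][v].\label{T3}
\end{align}

For a metric $g$ close to $\eta$ and a symmetric tensor $S$, define the \emph{margin}
\[
\mu_g(S)=\min\{S(X,Y):\ X,Y\text{ causal for }g,\ X^0=Y^0=1\}.
\]
The DEC is the inequality $\mu_g(G[g])\ge0$. The margin is superadditive and positively homogeneous in $S$, and
\begin{equation}\label{mu}
\mu_g(\lambda\,dt^2)=\lambda,\qquad \mu_g(S)\ge-C|S|,\qquad
|\mu_g(S)-\mu_{g'}(S)|\le C|S|\,|g-g'| .
\end{equation}
The last bound holds because the causal vectors with $X^0=1$ fill an ellipsoid that depends smoothly on $g$.

Finally, for a positive function $W$, we write $f^{W}$ for the tensor obtained from $f$ by replacing $dt$ with $W\,dt$.

\section{Metric for a rigidly accelerated Schwarzschild object}
Let $Z(t)$ be a timelike worldline in Minkowski spacetime with proper time $t$. Let $\mathbf e_i(t)$ be a Fermi--Walker triad along it, and let $a(t)$ be the acceleration in that triad. Inertial coordinates $\xi^\mu$ are related to Fermi coordinates by \cite{MTW}
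\begin{equation}\label{fermi}
\xi^\mu=Z^\mu(t)+x^i\,\mathbf e_i^\mu(t).
\end{equation}
In the latter the flat metric is
\[
\eta^{1+z}=-(1+z)^2dt^2+dx^2,\qquad z=a(t)\cdot x .
\]
We assume throughout that $|a|,|\dot a|,|\ddot a|\le B$ for some constant $B$. Until Section 5, constants $C$ and those implied by $O(\cdot)$ depend only on $B$, unless stated otherwise.

For constant $a$, \eqref{fermi} is the Rindler transformation. The line elements of \cite{BS} arise by taking the static far-field metric in the coordinates $(t,x)$ and then passing to $\xi^\mu$. They are therefore isometric to that static metric. At $m=0$ the curve $x=0$ is a geodesic, and the metric does not take the Minkowski form in the coordinates $\xi^\mu$. The missing ingredient is the factor $(1+z)^2$. Restoring it gives
\begin{equation}\label{rigid}
\gS^{1+z}=-(1+a(t)\cdot x)^2\Big(\frac{1-m/2r}{1+m/2r}\Big)^2dt^2+\Big(1+\frac m{2r}\Big)^4dx^2 .
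\end{equation}
For every function $a(t)$, the Einstein tensor of \eqref{rigid} is exactly (see {\bf Appendix A.1})
\begin{equation}\label{exact}
G_{00}=G_{0i}=0,\qquad
G_{ij}=-\frac{2m\Big[\big(1-\frac m{4r}\big)(a_in_j+n_ia_j)-(a\cdot n)\delta_{ij}\Big]}{(r^2-m^2/4)(1+z)} .
\end{equation}
Far from the horizon this stress is governed by the tensor
\[
\Sigma=\big(a_in_j+n_ia_j-(a\cdot n)\delta_{ij}\big)dx^idx^j .
\]
Its eigenvalues are $|a|$, $-|a|$ and $-a\cdot n$, so
\begin{equation}\label{Sigma}
\Sigma_{ij}n^j=a_i,\qquad \mu_\eta(-\Sigma)=-|a| .
\end{equation}
The same leading stress appears for a spinning object.

\begin{lemma}\label{bare}
If $r$ and $m/r$ are small, then $F(\gK^{1+z}-\eta)=-2m\Sigma+O(mr+m^2/r)$.
\end{lemma}
\begin{proof}
For $J=0$ this follows from \eqref{exact}. In general put $f=\gS-\eta$, $u=\gS^{1+z}-\gS$ and $v=\gK-\gS$. Then $[u]\le Cr$ and $[v]\le Cm^2/r^2$. Since $F(f)=F(f+v)=0$, \eqref{T3} gives $F(f+u+v)=F(f+u)+O(m^2/r)$. The remaining term has $[v^{1+z}-v]\le Cm^2/r$ and is handled by \eqref{T1}.
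\end{proof}

The metric \eqref{rigid} has two defects. It has stress without energy density, which violates the DEC, and for $a\neq0$ it is singular at the horizon. We now remove both.

\section{Metric for an arbitrarily accelerated black hole}
We allow a curved background $g_0$. Let $\gamma$ be a timelike curve with proper time $t\in I$, where $I$ may be all of $\mathbb R$. In Fermi coordinates on an embedded tube $r<\ell\le1$ around $\gamma$ one has \cite{PPV}
\[
g_0=\eta^{1+z}+q,\qquad q=\partial q=0\ \text{ at }x=0 .
\]
We take $\ell$ small enough that $g_0$ is close to $\eta$, and we assume that on the tube
\begin{equation}\label{hyp}
|a|,\ |\dot a|,\ |\ddot a|,\ |\partial^2q|\le B,\qquad \mu_{g_0}(G[g_0])\ge\sigma\ge0 .
\end{equation}
Then $[q]\le Cr^2$, and $|G[g_0]|\le C$ by \eqref{T1}. Flat spacetime is the case $q=0$, $\sigma=0$. We also fix $\varepsilon>0$ and a smooth function $A(t)$ with
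\begin{equation}\label{A}
A\ge|a|+\varepsilon,\qquad |A|,\ |\dot A|,\ |\ddot A|\le B,
\end{equation}
enlarging $B$ if necessary.

\subsection{Line element and its limiting cases}
The construction uses two numbers $D,L\ge1$ and an outer radius $R$. Let $\vartheta$ be a fixed smooth step function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
r_1=Lm,\qquad s=r/r_1,\qquad H=Dr_1,\qquad \chi=\vartheta(s/2),\qquad \omega=1-\vartheta(r/R).
\]
Let $E(s)=e^{-1/(s-1)}$ for $s>1$ and $E(s)=0$ for $s\le1$. Define
\begin{align}
\Phi&=H\int_1^s\Big(\frac1y-\frac1s\Big)\frac{E(y)}y\,dy,\label{Phi}\\
\Psi&=\omega\,mA(t)\big(\chi\ln s-\ln(R/r_1)\big),\\
h&=-2\Phi\,(dt^2+dx^2)+2mA(t)\,\chi\,dr^2 .
\end{align}
Our line element is
\begin{equation}\label{g}
\boxed{\ g=\tilde g^{\,e^{\Psi}},\qquad
\tilde g=\big(\eta+\omega\,(\gK-\eta+h)\big)^{1+\chi z}+\chi\,q .\ }
\end{equation}
The cut-off $\chi$ switches off the acceleration and the tides near the black hole, and $\Phi$ supplies the energy needed to do so. The terms containing $A$ supply an energy density $mA/4\pi r^2$, which dominates the stress \eqref{exact}. The cut-off $\omega$ joins the solution to the background.

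\begin{theorem}\label{main}
There are constants $D$, $L_0$ and $C_1$, depending only on $B$, with the following property. For each $L\ge L_0$ there is $c_0=c_0(B,\ell,L,\varepsilon)>0$ such that, whenever
\[
R\le c_0,\qquad 0<m\le c_0R,\qquad |J|\le m^2,
\]
the line element \eqref{g} is a smooth Lorentzian metric for all $t\in I$, and:
\begin{enumerate}
\item[(i)] it is exactly the Kerr metric of mass $m$ and angular momentum $J$ for $r\le Lm$, and exactly $g_0$ for $r\ge2R$;
\item[(ii)] it obeys the DEC for $r\le R$;
\item[(iii)] if $\sigma R^3\ge C_1m$, it obeys the DEC on the whole tube, and hence everywhere if $g_0$ does.
\end{enumerate}
\end{theorem}

By (i), the black hole has a smooth Killing horizon of constant area, and its spin axis is Fermi--Walker transported. For a fixed background with $\sigma>0$ we may take $R=(C_1m/\sigma)^{1/3}$, which is the scale of an Einstein--Straus vacuole. The spacetime is then unchanged outside a tube that shrinks to $\gamma$ as $m\to0$.

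For a Schwarzschild mass in a flat background, \eqref{g} reads, for $r\le R$,
\begin{align}\label{flat}
ds^2={}&-e^{2\Psi}\big(1+\chi\,a(t)\cdot x\big)^2\Big[\Big(\frac{1-m/2r}{1+m/2r}\Big)^2+2\Phi\Big]dt^2\nonumber\\
&+\Big[\Big(1+\frac m{2r}\Big)^4-2\Phi\Big]dx^2+2mA(t)\chi\,dr^2 .
\end{align}
Its limiting and special cases are as follows.
\begin{enumerate}
\item[(a)] {\bf Case-I:} If $m\to0$ at fixed $r>0$, then $\Phi,\Psi\to0$ and $\chi\to1$. We recover $\eta^{1+z}$, which is the Minkowski line element in the inertial coordinates \eqref{fermi}.
\item[(b)] {\bf Case-II:} If $a=0$, the envelope can be omitted by putting $D=A=0$. We recover the Schwarzschild metric, and \eqref{fermi} is a Lorentz boost.
\item[(c)] {\bf Case-III:} If $a$ and $A$ are constant, the metric is static. This covers the motions considered in \cite{BS}, with any direction of acceleration and any initial velocity.
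\item[(d)] {\bf Case-IV:} If $A$ is constant and $a(t)$ is arbitrary, the spatial metric does not depend on $t$. By \eqref{static} the energy flux vanishes exactly. The envelope moves rigidly and only its stresses change.
\end{enumerate}

\subsection{Verification of the dominant energy condition}
We now prove Theorem~\ref{main}. It is important that the constants $C$ below do not depend on $D$ or $L$. Note that $m\le r_1\le H$. By taking $L_0\ge10$ large, and then $c_0$ small in terms of $D$, $L$, $\ell$ and $\varepsilon$, we may assume that
\[
4r_1\le R,\qquad 2R<\ell,\qquad DLR\le1,
\]
and that $r$, $m/r$, $H$ and $\Psi$ are small on $r_1\le r\le2R$.

From \eqref{Phi} we have $r\Phi'=Hs^{-1}\int_1^sE(y)\,dy/y$ and $r^2\Delta\Phi=HE/s$. Since $E$ is nondecreasing, $0\le\Phi\le HE$ and $0\le r\Phi'\le HE$. For $h_1=-2\Phi(dt^2+dx^2)$, equation \eqref{newton} then gives
\begin{equation}\label{h1}
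[h_1]\le CHE,\qquad F_1(h_1)=\frac{2HE}{s}\,dt^2 .
\end{equation}
Thus $g$ is close to $\eta$ on $r_1\le r\le 2R$, and the estimates of Section 2 apply there. The metric is smooth because $E$ vanishes to infinite order at $s=1$.

For $r\le r_1$ we have $\Phi=\chi=0$ and $\omega=1$, and $\Psi$ depends only on $t$. So $g$ is $\gK$ with the time coordinate $\int e^\Psi dt$, and we continue it through the horizon as in Section 2. For $r\ge2R$ we have $\omega=\Psi=0$ and $\chi=1$, so $g=g_0$. This proves (i).

The function $\Psi$ contains a large logarithm. The next lemma, proved in {\bf Appendix A.3}, removes it by a local change of time.

\begin{lemma}\label{lapse}
Fix a point $(t_*,x_*)$ with $r_1<r\le R$, and put $\psi(t,x)=\Psi(t,x)-\Psi(t,x_*)$. At this point $[\psi]\le Cm$. In the coframe $(e^\Psi dt,dx)$, the components of $g$ at this point are those of $\tilde g$, and the components of $r^2G[g]$ are
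\[
\mathcal G=F\big(\tilde g^{\,e^\psi}-\eta\big)+O(mr).
\]
If $r<2r_1$, then $\psi=0$ near the point and the error term is absent.
\end{lemma}

For (ii) it is therefore enough to show that $\mu_{\tilde g}(\mathcal G)\ge0$. Write $k=\gK-\eta$, so that $F(k)=0$ and $[k]\le Cm/r$.

\paragraph{The region $r_1<r<2r_1$.}
Here $\tilde g=\eta+k+h_1$. By \eqref{T2} and \eqref{h1},
\begin{equation}\label{inner}
F(k+h_1)=\frac{2HE}s\,dt^2+O\big((L^{-1}+H)HE\big).
\end{equation}
We arrange that $C(L^{-1}+H)\le1/4$. Since $2/s\ge1/2$ for $s\le4$, \eqref{mu} shows that the tensor \eqref{inner} has margin at least $HE/4$ for $1<s\le4$. This settles the present region.

\paragraph{The region $2r_1\le r\le4r_1$.}
Here $\tilde g^{\,e^\psi}=\eta+k+h_1+u$. The remainder $u$ collects the terms containing $\chi z$, $\chi q$, $mA\chi\,dr^2$ and $\psi$. In the norm $[\,\cdot\,]$ these have sizes $O(r_1)$, $O(r_1^2)$, $O(m)$ and $O(m)$, so $[u]\le Cr_1$. Also $E\ge1/e$. By \eqref{T1}, \eqref{inner} and Lemma~\ref{lapse},
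\[
\mu_{\tilde g}(\mathcal G)\ge \frac{HE}4-Cr_1\ge\Big(\frac D{4e}-C\Big)r_1 .
\]
We fix $D$ so that the right side is positive.

\paragraph{The region $4r_1\le r\le R$.}
Here $\chi=\omega=1$. Put $\zeta=r+m/r+H$ and $p=\eta^{1+z}-\eta$. We have $[p]\le Cr$, $[h]\le CH$ and $[\tilde g-\eta]\le C\zeta$. Expanding the lapse factors at the chosen point gives
\[
\tilde g^{\,e^\psi}-\eta=p+k^{1+z}+q+h_*+\mathcal E,\qquad h_*=h-2\psi\,dt^2,\qquad [\mathcal E]\le C\zeta H .
\]
Now $F(p)=0$, $F(p+q)=r^2G[g_0]$ and $[k^{1+z}][q]\le Cmr$. So \eqref{T3} and Lemma~\ref{bare} give
\[
F(p+k^{1+z}+q)=r^2G[g_0]-2m\Sigma+O(mr+m^2/r).
\]
By \eqref{T2}, adding $h_*+\mathcal E$ changes this by $F_1(h_*)+O(\zeta H)$. With $r_*=|x_*|$ we have
\[
h_*=h_1+2mA(t)\big(dr^2-\ln(r/r_*)\,dt^2\big).
\]
The terms of $F_1(h_*)$ containing $\dot A$ or $\ddot A$ are $O(mr)$. The others are given by \eqref{h1} and \eqref{log}. Since $m\le H$, we obtain
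\begin{equation}\label{outer}
\mathcal G=r^2G[g_0]+2\Big(\frac{HE}s+mA\Big)dt^2-2m\Sigma+O(\zeta H).
\end{equation}

We now take margins. In the first term we replace $\mu_{\tilde g}$ by $\mu_{g_0}$, at a cost of $Cr^2(m/r+H)$. In the term $-2m\Sigma$ we replace it by $\mu_\eta$, at a cost of $Cm\zeta$. Both costs are $O(\zeta H)$. Using \eqref{Sigma}, \eqref{hyp}, \eqref{A}, $E>1/2$ and $m/r=1/(Ls)$, we find
\[
\mu_{\tilde g}(\mathcal G)\ge\sigma r^2+\frac Hs+2m\varepsilon-\frac CL\,\frac Hs-C(r+H)H .
\]
For $L_0\ge C$ the fourth term is absorbed by the second. The last term is at most $C(R+DLm)DLm$ in size, which is less than $m\varepsilon$ for small $c_0$. The margin is therefore positive, and (ii) is proved.

\paragraph{The region $R\le r\le2R$.}
Here $\chi=1$ and $\Psi=\omega mA\ln(r/R)$, so $[\Psi]\le Cm$. Since $DLR\le1$,
\[
[g-g_0]\le C(m/R+H)\le Cm/R .
\]
By \eqref{T1}, \eqref{mu} and $|G[g_0]|\le C$, we get $\mu_g(G[g])\ge\sigma-C_1m/R^3$. This proves (iii). \hfill$\square$

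\subsection{Least energy needed for the acceleration}
We show next that the energy $mA$ per unit radius cannot be reduced below $m|a|$. As in the theory of motion of small bodies \cite{TH,PPV}, the acceleration of a black hole is read off in a buffer zone far outside its horizon. It is $a(t)$ if the leading correction to the black hole metric there is $-2z\,dt^2$. The $C$-metric has this form \cite{BCM}. Nothing is assumed below about symmetry, or about the metric inside or outside that zone.

\begin{theorem}\label{least}
Let $m\to0$, and let $r_m$ satisfy $r_m/m\to\infty$ and $r_m^2/m\to0$. Let $g_m$ be metrics that are defined near the cylinders $r=r_m$, $t\in I$, and obey the DEC. Suppose that, uniformly on these cylinders,
\begin{equation}\label{buffer}
[\,g_m-\gK+2z\,dt^2\,]=o(r_m).
\end{equation}
Then, for every smooth $w(t)\ge0$ with compact support in the interior of $I$,
\begin{equation}\label{bound}
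\liminf_{m\to0}\ \frac1m\int w(t)\oint_{r=r_m}T_{00}\,dS\,dt\ \ge\ \int w(t)\,|a(t)|\,dt ,
\end{equation}
where $dS=r^2d\Omega$. The bound is sharp. For fixed $R$ and $r_m=m^{3/4}$, the metrics \eqref{g} satisfy \eqref{buffer}, and $m^{-1}\oint T_{00}\,dS\to A(t)$ uniformly in $t$.
\end{theorem}

\begin{proof}
Put $r=r_m$ and $f=g_m-\gK^{1+z}$. Since $[\gK^{1+z}-\gK+2z\,dt^2]=O(r^2+m)$, we have $[f]=o(r)$. Hence $(r+m/r+[f])[f]=o(m)$. Lemma~\ref{bare} and \eqref{T2} give
\[
r^2G[g_m]=-2m\Sigma+F_1(f)+o(m).
\]
The linearized Einstein tensor has a superpotential \cite[\S20.2]{MTW}. Its spatial components are
\[
r^{-2}F_1(f)_{ij}=\partial_tP_{ij}+\partial_kQ_{ijk},\qquad Q_{ijk}=-Q_{ikj},
\]
where $P$ and $Q$ are linear in $\partial f$ with constant coefficients. For each $i$ the last term is a curl, so it has no flux through a sphere. Using $\Sigma_{ij}n^j=a_i$, we obtain
\begin{equation}\label{force}
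\oint T_{ij}n^j\,dS=-ma_i+\dot\Pi_i+o(m),\qquad
\Pi_i=\frac1{8\pi}\oint P_{ij}n^j\,dS .
\end{equation}
Here $|\Pi|\le Cr\sup[f]=o(r^2)=o(m)$.

Let $\theta=1-C\sup|g_m-\eta|$, so that $\theta\to1$. For suitable $C$, the vectors $(1,\pm\theta v)$ are future causal whenever $|v|\le1$. Apply the DEC to the pair $(1,\theta v),(1,\theta n)$ and to the pair $(1,-\theta v),(1,-\theta n)$, and add. This gives
\[
T_{00}\ge-\theta^2\,T_{ij}v^in^j .
\]
Take $v=a/(|a|^2+\delta^2)^{1/2}$ with $\delta>0$, multiply by $w$, and integrate using \eqref{force}. After an integration by parts in $t$, the term $\dot\Pi$ contributes $o(m)$. So the left side of \eqref{bound} is at least $\int w\,v\cdot a\,dt$. Letting $\delta\to0$ proves \eqref{bound}.

For the metrics \eqref{g}, the left side of \eqref{buffer} is $O(r^2+m\ln(1/m))$, with constants that may now depend on $D$ and $L$. This is $o(r)$ at $r=m^{3/4}$. At that radius $r^2$, $H/s$ and $\zeta H$ are all $o(m)$, and $e^\Psi\to1$. So \eqref{outer} gives $r^2G_{00}=2mA+o(m)$, that is, $\oint T_{00}\,dS=mA+o(m)$. The choice $A=(|a|^2+\varepsilon^2)^{1/2}+\varepsilon$ satisfies \eqref{A} and lies within $2\varepsilon$ of $|a|$.
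\end{proof}

For comparison, the string of a slowly accelerated $C$-metric also has energy $m|a|$ per unit length \cite{Kodama}, but it is concentrated on a singular line. The radiation of Kinnersley's rocket carries at least $3m|a|$ per unit radius.

\section{Metrics for black holes on prescribed orbits}
Part (iii) of Theorem~\ref{main} needs a background with $\sigma>0$. However, $c_0$ does not depend on $\sigma$. We may therefore fix $R$ and add a medium whose density is only of order $m$. In this section constants may depend on the background and on the curves.

\subsection{An arbitrary timelike curve in a globally hyperbolic spacetime}
\begin{corollary}\label{local}
Let $g_0$ be a connected, globally hyperbolic spacetime with a noncompact Cauchy surface. Suppose that it obeys the DEC; it may be vacuum. Let $\gamma$ be any smooth inextendible timelike curve, and let $V$ be a precompact open set. For all small $m$ and all $|J|\le m^2$, a Kerr black hole with these parameters can be inserted along $\gamma$ in $V$, as in Theorem~\ref{main}, so that the DEC holds everywhere. On compact subsets of $V\setminus\gamma$ the new metric is $g_0+O(m)$ in $C^2$.
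\end{corollary}

\begin{proof}
The spacetime splits as $\mathbb R\times S$ with $g_0=-N^2d\tau^2+g_\tau$ \cite{Bernal}. Since $S$ is connected and noncompact, it carries a function $\varphi$ without critical points \cite{Hirsch}. Choose a compact segment of $\gamma$ that extends beyond the range of $\tau$ on $\overline V$. We work on a compact neighbourhood of $\overline V$ and this segment. Put $U=N\,d\tau$ and
\[
g_\lambda=g_0-2\lambda\,e^{\kappa\varphi}\,(g_0+2\,U\otimes U).
\]
The covector $d\varphi$ is spacelike and orthogonal to $U$. Also $\nabla\nabla e^{\kappa\varphi}=\kappa^2e^{\kappa\varphi}(d\varphi\otimes d\varphi+O(1/\kappa))$. In an orthonormal frame, the second-order part of the linearized Einstein operator is the flat one. Hence \eqref{newton} gives
\[
G[g_\lambda]=G[g_0]+2\lambda\kappa^2|d\varphi|^2e^{\kappa\varphi}\big(U\otimes U+O(1/\kappa)\big)+O_\kappa(\lambda^2).
\]
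Measure margins in $g_0$-orthonormal frames with time leg $U$. By \eqref{mu}, the change of the light cones costs at most $C\lambda e^{\kappa\varphi}$, with $C$ independent of $\kappa$. Fixing $\kappa$ large, we conclude that $g_\lambda$ has margin at least a constant times $\lambda$, for all small $\lambda>0$.

The Fermi coordinates of $g_\lambda$ along the segment depend smoothly on $\lambda$. So \eqref{hyp} holds with $B$ and $\ell$ independent of $\lambda$, and with $\sigma\ge c_1\lambda$ for some $c_1>0$. Take $A$ constant and $L=L_0$. Fix $R\le c_0$ so small that the ends of the tube miss $\overline V$, and put $\lambda=C_1m/(c_1R^3)$. Theorem~\ref{main} then applies for small $m$. At a fixed distance from $\gamma$, both $g-g_\lambda$ and $g_\lambda-g_0$ are $O(m)$ in $C^2$.
\end{proof}

\subsection{Circular, elliptical and other bounded orbits for all time}
\begin{corollary}\label{orbits}
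Take finitely many curves $Z_i(\tau)$ in $\mathbb R^3$, defined for all $\tau\in\mathbb R$. Suppose that they are bounded together with all their derivatives, that their speeds are bounded away from $1$, and that their mutual distances are bounded away from $0$. For all small $m$, all masses $0<m_i\le m$ and all $|J_i|\le m_i^2$, there is a smooth spacetime such that:
\begin{enumerate}
\item[(i)] it obeys the DEC everywhere;
\item[(ii)] it contains, for all time, an exact Kerr black hole with parameters $m_i,J_i$ along each curve;
\item[(iii)] at any fixed distance from the curves it differs from Minkowski spacetime by $O(m)$;
\item[(iv)] outside a fixed ball it is exactly Schwarzschild, with mass $O(m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho_0\ge0$ be a smooth radial function of compact support, equal to $1$ on a ball containing the unit neighbourhoods of the curves. Let $g_\lambda$ be the metric \eqref{cluster} with density $\rho=\lambda\rho_0$ and with $\alpha\to0$ at infinity. In Cartesian coordinates it is $\eta+O(\lambda)$ with all derivatives. Outside the matter it is Schwarzschild, with mass $O(\lambda)$. For small $\lambda$ its pressures satisfy $p_r=0$ and $0\le p_\perp\le\rho/2$. So it obeys the DEC, with margin at least $4\pi\lambda$ in the static frame on that ball.

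We check \eqref{hyp} uniformly in time and in $\lambda$. A Fermi--Walker frame along $Z_i$ is bounded, because it is orthonormal and its time leg has speed bounded away from $1$. By the transport equation its derivatives are bounded too. The Fermi coordinate map therefore has bounded derivatives, and it is injective on balls of a uniform size. Two points of the tube $r<\ell$ with the same image have $|t-t'|\le C\ell$, so the tube is embedded for small $\ell$. For small $\ell$ the tubes are also disjoint. The Fermi and static frames differ by a bounded boost, so $\sigma\ge c_1\lambda$ for some $c_1>0$.

Now take $A$ constant, fix $L=L_0$ and $R\le c_0$, and put $\lambda=C_1m/(c_1R^3)$. Applying Theorem~\ref{main} in each tube gives the result.
\end{proof}

This includes the circular and elliptical motions proposed in \cite{BS}, at any speed below that of light. Consider in particular one Schwarzschild black hole moving uniformly on a circle about the centre of the medium. The helical isometries of $g_\lambda$ act on the Fermi coordinates by translating $t$ and rotating $x$, and they preserve every ingredient of \eqref{g}. That solution therefore has an exact helical Killing vector.

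\section{Discussion of results and conclusions}
We have constructed the gravitational field of a small black hole of constant mass in arbitrary motion. The results can be summarized as follows.
\begin{enumerate}
\item[(a)] The rigidly accelerated Schwarzschild metric \eqref{rigid} has the exact source \eqref{exact} for every $a(t)$. At leading order this is a pure stress that transmits the force $ma$.
\item[(b)] The line element \eqref{g} carries that stress with smooth matter obeying the DEC. Near the horizon it is exactly Kerr, so the black hole absorbs nothing and is drawn along by the gravity of the envelope.
\item[(c)] The infimum of the energy per unit radius needed to accelerate a small black hole is $m|a(t)|$, in the sense of Theorem~\ref{least}. In particular, matter cannot be dispensed with.
\item[(d)] The solution can be joined to a surrounding spacetime, which gives arbitrary curves in bounded regions and arbitrary bounded orbits for all time.
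\end{enumerate}

The results have limits. The matter is specified by its stress-energy tensor, and no equation of state or stability property is claimed. Like the exhaust of a photon rocket, it is adjusted to the chosen motion. The constant $c_0$ is shown to exist but is not evaluated. At $r\sim R$ the medium compensates the field of the black hole, as in the Einstein--Straus model, which is why the orbits of Corollary~\ref{orbits} emit no radiation. For unbounded motions of infinite duration in flat spacetime, such as the full hyperbola, we obtain the solution only in the tube $r\le R$. Within that tube, \eqref{flat} is an explicit metric in which geodesics near a black hole in non-uniform acceleration can be studied.

\section*{Appendix}
\appendix
\numberwithin{equation}{section}
\section{Curvature calculations for the accelerated line elements}

\subsection{Einstein tensor of the rigid line element}
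Consider $-N(t,x)^2dt^2+b_{ij}(x)dx^idx^j$. The slices $t=\text{const}$ have zero extrinsic curvature at all times. The $3+1$ equations \cite{MTW} therefore contain no time derivative of $N$, and they give
\begin{equation}\label{static}
G_{00}=\tfrac12N^2\,\mathrm{Scal}[b],\qquad G_{0i}=0,\qquad
G_{ij}=G_{ij}[b]+\frac{b_{ij}\Delta_bN-\nabla_i\nabla_jN}{N}.
\end{equation}
For \eqref{rigid} we have $b=e^{2\beta}\delta$ and $N=e^\nu(1+z)$, so
\[
\frac{\nabla\nabla N}N=\frac{\nabla\nabla e^\nu}{e^\nu}+\frac Y{1+z},\qquad
Y=\nabla\nabla z+d\nu\otimes dz+dz\otimes d\nu .
\]
The Christoffel symbols of $b$ are $\beta'(\delta^k_in_j+\delta^k_jn_i-\delta_{ij}n^k)$. Hence
\[
Y_{ij}=(\nu'-\beta')(a_in_j+n_ia_j)+\beta'(a\cdot n)\delta_{ij},\qquad
\delta^{ij}Y_{ij}=(2\nu'+\beta')\,a\cdot n .
\]
Since $\gS$ is a vacuum metric, only $Y$ contributes to \eqref{static}. Thus $G_{00}=0$ and
\[
(1+z)\,G_{ij}=2\nu'(a\cdot n)\delta_{ij}-(\nu'-\beta')(a_in_j+n_ia_j).
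\]
Substituting $\nu'=m/(r^2-m^2/4)$ and $\beta'=-(1-m/2r)\nu'$ gives \eqref{exact}.

\subsection{Two static sources}
For a time-independent function $\Phi$, linearizing \eqref{static} gives the Newtonian formula
\begin{equation}\label{newton}
F_1\big(-2\Phi\,(dt^2+dx^2)\big)=2r^2\Delta\Phi\;dt^2 .
\end{equation}
The static spherical metrics with no radial pressure are Einstein's clusters \cite{Einstein},
\begin{equation}\label{cluster}
-e^{2\alpha}d\tau^2+\frac{dr^2}{1-2M(r)/r}+r^2d\Omega^2,\qquad \alpha'=\frac M{r(r-2M)} .
\end{equation}
Their density and pressures are
\[
\rho=\frac{M'}{4\pi r^2},\qquad p_r=0,\qquad p_\perp=\frac{\rho M}{2(r-2M)} .
\]
Put $M=\delta r$ with $\delta$ constant. To first order in $\delta$ we have $\alpha=\delta\ln(r/r_*)$, $8\pi\rho=2\delta/r^2$ and $p_\perp=0$. Therefore, for any constant $r_*>0$,
\begin{equation}\label{log}
F_1\big(dr^2-\ln(r/r_*)\,dt^2\big)=dt^2 .
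\end{equation}

\subsection{Proof of Lemma~\ref{lapse}}
For $r\le R$, the function $\psi$ is $mA(t)$ times the difference between $\chi\ln s$ and its value at $x_*$. It vanishes at $x_*$, and $r\partial$ and $r^2\partial^2$ of $\chi\ln s$ are bounded. So $[\psi]\le Cm$ at the chosen point.

Put $\Psi_*(t)=\Psi(t,x_*)$ and define $t'$ by $dt'=e^{\Psi_*}dt$. In the coordinates $(t',x)$, the components of $g$ are the same functions as the components of $\tilde g^{\,e^\psi}$ in the coordinates $(t,x)$. At the chosen point they equal those of $\tilde g$. In computing the curvature, only the time derivatives change:
\[
\partial_{t'}=e^{-\Psi_*}\partial_t,\qquad
\partial_{t'}^2=e^{-2\Psi_*}\big(\partial_t^2-\dot\Psi_*\partial_t\big).
\]
A component $f$ of $\tilde g^{\,e^\psi}$ depends on time only through $\chi z$, $\chi q$ and $mA(t)$. By \eqref{hyp}, \eqref{A} and $m\le r$, at the chosen point
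\[
r|\partial_tf|+r^2|\partial\partial_tf|\le Cr^2 .
\]
Also $\Psi=-mA\big(\ln(R/r)+(1-\chi)\ln s\big)$, so $|\Psi_*|+|\dot\Psi_*|\le Cm\big(1+\ln(1/r)\big)$. The arguments $(f,r\partial f,r^2\partial^2f)$ of $F$ therefore change by at most
\[
Cmr^2\big(1+\ln(1/r)\big)\le Cmr,
\]
and so does $F$. If $r<2r_1$, then $\chi=\psi=0$ near the point and $\tilde g$ does not depend on $t$ there, so nothing changes. \hfill$\square$

\end{document}
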